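# Strong normalization and the Taylor expansion: a proof without types or reducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagani, Tasson and Vaux proved that a non-deterministic λ-term is strongly normalizing if and only if the support of its Taylor expansion is finitary. We give a short, self-contained proof. One direction is a single induction that establishes two inequalities on sizes and heights. The other exhibits a natural number that decreases at every β-step. The argument also removes two of the three hypotheses from the general form of their finiteness result.

## 1. Introduction

The Taylor expansion of Ehrhard and Regnier [4] associates with a λ-term $M$ a set $\mathcal T(M)$ of resource terms. For a set $a$ of resource terms, called a *test*, let ${\uparrow}a$ be the set of terms that reduce to an element of $a$. We say that $M$ *passes* $a$ if $\mathcal T(M)\cap{\uparrow}a$ is finite. In the notation of finiteness structures, $\mathcal T(M)\in({\uparrow}\mathfrak T)^\perp$ means that $M$ passes every test in $\mathfrak T$.

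A test is *bounded* if the bags occurring in its elements have uniformly bounded cardinality. It is *linear* if all these bags are singletons.

**Theorem 1** (Pagani, Tasson and Vaux [7]). *Let $M$ be a non-deterministic λ-term and $\mathfrak T$ a set of tests.*

1. *If $M$ is strongly normalizing and every test in $\mathfrak T$ is bounded, then $\mathcal T(M)\in({\uparrow}\mathfrak T)^\perp$.*
2. *If $\mathcal T(M)\in({\uparrow}\mathfrak T)^\perp$ and $\mathfrak T$ contains every linear test, then $M$ is strongly normalizing.*

### Previous work

Ehrhard [3] proved by reducibility that terms typable in System F pass all singleton tests.

The proof of part 1 in [7] first types every strongly normalizing term in an intersection type system with subtyping. It then interprets types as saturated structures, proves adequacy, and verifies that $({\uparrow}\mathfrak T)^\perp$ is "adapted". This gives part 1 for every family $\mathfrak T$ satisfying three conditions, called *dispersed*, *hereditary* and *expandable*.

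The proof of part 2 in [7] separates infinite reductions of bounded and unbounded height. The bounded case needs an auxiliary reduction that discards summands, an induction on height, and a pigeonhole argument.

Later, Vaux [10] showed that weakly normalizing algebraic terms have a normalizable Taylor expansion. That is a coarser finiteness property, which does not characterize strong normalization. Olimpieri [5] gave a different characterization of strong normalization for pure terms, using a non-erasing resource reduction. I know of no proof of Theorem 1 other than the original.

### What is new

The proof below uses no types, reducibility, confluence or auxiliary reduction, and it does not analyse infinite reduction sequences. It also gives three stronger conclusions.

- Strong normalization is equivalent to a pair of inequalities that mention no tests (Theorem 2(b)).
- A strongly normalizing term passes *every* dispersed test. Heredity and expandability are unnecessary (Theorem 2(c)).
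- Finiteness for linear tests yields an explicit measure that decreases at every β-step (Proposition 7).

### Borrowed ideas

The induction scheme of Section 3 is standard [8], and is used in [7] to prove typability. The observation that a head resource redex is either never fired or can be fired first is Ehrhard's [3, §1.2]. Size estimates for antireducts are central to [10].

Pulling approximants back along a β-step is done in [7]. Approximants with lists and choice tags come from the rigid Taylor expansion [6, 9]. Proving termination by the size of a linear witness is familiar from non-idempotent intersection types [1, 2]. Every fact we use is proved below.

## 2. Definitions and statement

**λ-terms.** We work with expressions
$$M,N ::= x\mid \lambda x.M\mid MN\mid M+N$$
up to α-conversion. Let $\equiv$ be the congruence generated by associativity and commutativity of $+$ and by
$$\lambda x.(M+N)\equiv\lambda x.M+\lambda x.N,\qquad (M+N)P\equiv MP+NP.$$
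The non-deterministic λ-terms of [7] are the $\equiv$-classes. Accordingly, $M\to_\beta N$ means that
$$M\equiv C[(\lambda x.P)Q]\quad\text{and}\quad N\equiv C[P[Q/x]]$$
for some one-hole context $C$. We say that $M$ is *strongly normalizing* (SN) if it has no infinite $\to_\beta$-sequence.

**Resource terms.** These are given, up to α-conversion, by
$$s,t::=x\mid\lambda x.s\mid s\,b,$$
where the *bag* $b=[t_1,\dots,t_m]$ is a finite, possibly empty, multiset of resource terms. The *size* $|s|$ is the number of variable, abstraction and application nodes of $s$. The *height* is defined by
$$h(x)=1,\qquad h(\lambda x.s)=1+h(s),\qquad h(t_0[t_1,\dots,t_m])=1+\max_{0\le i\le m} h(t_i).$$

Let $p\langle b/x\rangle$ be the set of terms obtained by distributing the elements of $b$ bijectively over the free occurrences of $x$ in $p$, avoiding capture. This set is empty if the two numbers differ. A step $s\to t$ replaces one subterm $(\lambda x.p)\,b$ by one element of $p\langle b/x\rangle$. Write $\ge$ for the reflexive-transitive closure of $\to$, and put
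$${\uparrow}a=\{s : s\ge t\text{ for some }t\in a\}.$$

In [7], a redex reduces to the formal sum of all its outcomes, and $s\ge t$ means that $t$ is a summand of a reduct of $s$. Following one summand at each step shows that this is the same order.

**Taylor support.** Define
$$\begin{aligned}
\mathcal T(x)&=\{x\},\\
\mathcal T(\lambda x.M)&=\{\lambda x.s: s\in\mathcal T(M)\},\\
\mathcal T(MN)&=\{s[t_1,\dots,t_m]: m\ge0,\ s\in\mathcal T(M),\ t_i\in\mathcal T(N)\},\\
\mathcal T(M+N)&=\mathcal T(M)\cup\mathcal T(N).
\end{aligned}$$
This set is invariant under $\equiv$, and its elements have their free variables in $\mathrm{fv}(M)$.

**Tests.** Following [7], a test $a$ is *dispersed* if, for every $n$ and every finite set $V$ of variables, it has only finitely many elements $t$ with $h(t)\le n$ and $\mathrm{fv}(t)\subseteq V$.

There are only finitely many terms of a given size with free variables in $V$. Bounds on the height and on the cardinality of bags give a bound on the size, so every bounded test is dispersed.

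Let $L$ be the set of all *linear* terms, that is, terms whose bags are all singletons.

**Theorem 2.** *For every $M$, the following are equivalent.*

- **(a)** *$M$ is strongly normalizing.*
- **(b)** *There is an integer $c\ge1$ such that, whenever $s\in\mathcal T(M)$ and $s\ge t$,*
$$h(t)\le c\qquad\text{and}\qquad |s|\le c\,|t|.$$
- **(c)** *$M$ passes every dispersed test.*
- **(d)** *$M$ passes $L$.*

Part 1 of Theorem 1 follows from (a)⇒(c), since bounded tests are dispersed. So does its general form for dispersed, hereditary and expandable families. Part 2 follows from (d)⇒(a), since $L$ is a linear test.

The implication (c)⇒(d) holds because $L$ is bounded. Section 3 proves (a)⇒(b)⇒(c), and Section 4 proves (d)⇒(a).

## 3. From strong normalization to finiteness

A resource step moves the elements of a bag without copying or erasing them. Hence every free variable occurrence has exactly one descendant, and $s\ge t$ implies $\mathrm{fv}(s)=\mathrm{fv}(t)$. Moreover, a step remains valid when free occurrences and their descendants are replaced by arbitrary terms, avoiding capture.

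**Lemma 3.**

1. *If $s\to t$, then $|t|<|s|\le4|t|$.*
2. *If $p\in\mathcal T(P)$ and $b$ is a bag of elements of $\mathcal T(Q)$, then $p\langle b/x\rangle\subseteq\mathcal T(P[Q/x])$.*
3. *Let $p\ge p'$, and let $b=[q_1,\dots,q_m]$ and $b'=[q'_1,\dots,q'_m]$ with $q_i\ge q_i'$. For every $u'\in p'\langle b'/x\rangle$ there is $u\in p\langle b/x\rangle$ with $u\ge u'$.*

*Proof.* (1) Suppose the bag of the redex has $m$ elements. The step deletes one application, one abstraction and $m$ variable nodes, so $|s|=|t|+m+2$. The $m$ elements survive as disjoint subterms of $t$, so $m\le|t|$. Also $2\le2|t|$.

(2) Use induction on $P$. The variable case holds by definition, and abstractions and sums follow directly from the induction hypothesis. If $p=p_0[p_1,\dots,p_k]$, an element of $p\langle b/x\rangle$ has the form $u_0[u_1,\dots,u_k]$, where $u_j\in p_j\langle b_j/x\rangle$ for sub-bags $b_j$ of $b$. Apply the induction hypothesis to each $u_j$.

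(3) Number the free occurrences of $x$ in $p'$ so that $u'$ has $q'_i$ at the $i$-th one. Form $u$ by putting $q_i$ at the ancestor of that occurrence in $p$. Replay the reduction $p\ge p'$ in $u$, and then reduce each $q_i$ to $q'_i$. The result is $u'$. ∎

**Proof of (a)⇒(b).** Call a constant $c$ as in (b) a *bound for $M$*. Any larger integer is then also a bound.

For $M$ strongly normalizing, let $\rho(M)=\sup\{\rho(N)+1:M\to_\beta N\}$ be the ordinal rank of its reduction tree. If $M\equiv C[A]$, reductions of $A$ can be replayed in $M$, so $A$ is SN and $\rho(A)\le\rho(M)$.

We use lexicographic induction on $\rho(M)$ and the number of nodes of the expression $M$. Write $M=HN_1\cdots N_n$, where $n\ge0$ and $H$ is not an application.

Suppose first that $H=P+Q$. Then $M\equiv PN_1\cdots N_n+QN_1\cdots N_n$. Each of these two summands has fewer nodes than $M$ and no greater rank, so it has a bound. The larger of the two is a bound for $M$.

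Otherwise $H$ is a variable $x$ or an abstraction $\lambda x.P$. By induction there is a common bound $c$ for the $N_i$ and, if present, $P$. Let $s\in\mathcal T(M)$. Then
$$s=x\,b_1\cdots b_n\qquad\text{or}\qquad s=(\lambda x.p)\,b_1\cdots b_n,$$
where $p\in\mathcal T(P)$ and each $b_i$ is a bag of elements of $\mathcal T(N_i)$. Call $p$ and the elements of the $b_i$ the *components* of $s$. Consider a reduction from $s$ to $t$.

*Case 1: every step takes place inside a component.* Then $t$ is $s$ with each component $r$ replaced by a reduct $r'$. Each such pair satisfies $h(r')\le c$ and $|r|\le c|r'|$. There are $n+1$ nodes outside the components, so $h(t)\le n+1+c$ and
$$|s|=n+1+\sum|r|\ \le\ c\Big(n+1+\sum|r'|\Big)=c\,|t|.$$

*Case 2: some step does not.* The first such step must fire the head redex. So $H=\lambda x.P$, $n\ge1$, and the reduction has the form
$$s\ \ge\ (\lambda x.p')\,b'_1\cdots b'_n\ \to\ u'\,b'_2\cdots b'_n\ \ge\ t,$$
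where the first part reduces only components and $u'\in p'\langle b'_1/x\rangle$. Lemma 3(3) gives $u\in p\langle b_1/x\rangle$ with $u\ge u'$. Putting $s_1=u\,b_2\cdots b_n$, we get
$$s\to s_1\ge t.$$

By Lemma 3(2), $s_1\in\mathcal T(M_1)$, where $M_1=P[N_1/x]N_2\cdots N_n$. Since $M\to_\beta M_1$, the induction hypothesis gives a bound $c_1$ for $M_1$, which does not depend on $s$ or $t$. Hence $h(t)\le c_1$ and, by Lemma 3(1),
$$|s|\le4|s_1|\le4c_1|t|.$$

Thus $\max(n+1+c,\,4c_1)$ is a bound for $M$. The second entry is omitted if $H$ is a variable or $n=0$. ∎

**Proof of (b)⇒(c).** Let $a$ be dispersed. Every $s\in\mathcal T(M)\cap{\uparrow}a$ reduces to some $t\in a$, and this $t$ satisfies $h(t)\le c$ and $\mathrm{fv}(t)\subseteq\mathrm{fv}(M)$. There are only finitely many such $t$. Since $|s|\le c|t|$, the size of $s$ is bounded. Its free variables lie in $\mathrm{fv}(M)$, so there are only finitely many such $s$. ∎

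## 4. From finiteness to strong normalization

The idea is to add up the sizes of the elements of $\mathcal T(M)\cap{\uparrow}L$. They must be counted with multiplicity: for $R=(\lambda x.x)y$, the step $R+R+y\to_\beta R+y+y$ does not change the Taylor support at all.

We therefore order the bags and record which summand is chosen at each sum. Define the set $\mathcal D(M)$ of *rigid approximants*, up to α-conversion, by
$$\begin{aligned}
\mathcal D(x)&=\{x\},\\
\mathcal D(\lambda x.M)&=\{\lambda x.d: d\in\mathcal D(M)\},\\
\mathcal D(MN)&=\{d(e_1,\dots,e_m): m\ge0,\ d\in\mathcal D(M),\ e_i\in\mathcal D(N)\},\\
\mathcal D(M+N)&=\{\iota_1d:d\in\mathcal D(M)\}\cup\{\iota_2e:e\in\mathcal D(N)\}.
\end{aligned}$$

Forgetting the tags $\iota_1,\iota_2$ and the order of the lists turns $d\in\mathcal D(M)$ into a resource term $d^\circ\in\mathcal T(M)$. Each resource term comes from only finitely many $d\in\mathcal D(M)$. This follows by induction on $M$, because a bag has finitely many orderings and a sum offers two tags. Put
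$$\mu(M)=\sum_{d\in\mathcal D(M),\ d^\circ\in{\uparrow}L}|d^\circ|\ \in\ \mathbb N\cup\{\infty\}.$$
If $M$ passes $L$, then $\mu(M)$ is finite.

Call a map $f:\mathcal D(A)\to\mathcal D(B)$ a *lift* if it is injective and $f(d)^\circ\ge d^\circ$ for all $d$. In that case $d^\circ\in{\uparrow}L$ implies $f(d)^\circ\in{\uparrow}L$, and $|f(d)^\circ|\ge|d^\circ|$ by Lemma 3(1). So a lift sends distinct summands of $\mu(A)$ to distinct summands of $\mu(B)$ that are at least as large. In particular, $\mu(A)\le\mu(B)$.

**Lemma 4.** *For every context $C$, a lift $f:\mathcal D(A)\to\mathcal D(B)$ induces a lift $f_C:\mathcal D(C[A])\to\mathcal D(C[B])$, which applies $f$ at every copy of the hole.*

*Proof.* For contexts of depth one, the map is as follows.

| $C$ | $f_C$ |
|---|---|
| $\lambda y.\square$ | $\lambda y.d\mapsto\lambda y.f(d)$ |
| $\square R$ | $d(e_1,\dots,e_m)\mapsto f(d)(e_1,\dots,e_m)$ |
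| $R\,\square$ | $e(d_1,\dots,d_m)\mapsto e(f(d_1),\dots,f(d_m))$ |
| $\square+R$ | $\iota_1d\mapsto\iota_1f(d),\quad \iota_2e\mapsto\iota_2e$ |

The case $R+\square$ is symmetric. Each map is injective because $f$ is, and it is a lift because $\ge$ is compatible with the resource constructors. A general context is a composite of these. ∎

**Lemma 5.** *If $M\equiv N$, then $\mu(M)=\mu(N)$.*

*Proof.* For each generating identity there is a bijection between the rigid approximants of its two sides that changes only tags. Associativity and commutativity relabel the summands of a disjoint union. The other two bijections are
$$\lambda x.\iota_id\leftrightarrow\iota_i(\lambda x.d),\qquad(\iota_id)(e_1,\dots,e_m)\leftrightarrow\iota_i\big(d(e_1,\dots,e_m)\big).$$
These bijections preserve $d^\circ$, so they are lifts in both directions. By Lemma 4, applying an identity in any context preserves $\mu$. ∎

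**Lemma 6.** *There is a lift $f:\mathcal D(P[Q/x])\to\mathcal D((\lambda x.P)Q)$ such that $f(d)^\circ\to d^\circ$ in one step, for every $d$.*

*Proof.* Every $d\in\mathcal D(P[Q/x])$ is obtained from some $p\in\mathcal D(P)$ by replacing the free occurrences of $x$, from left to right, with the entries of a list $(q_1,\dots,q_m)$ of elements of $\mathcal D(Q)$.

To see this, use induction on $P$. For $P=x$, take $p=x$ and the list $(d)$. For any other variable, take $p=d$ and the empty list. Abstractions and tags are carried along. For an application, concatenate the lists obtained for the function and for its successive arguments.

Choose such a decomposition for each $d$, and set $f(d)=(\lambda x.p)(q_1,\dots,q_m)$. Then $f(d)^\circ\to d^\circ$. The left-to-right replacement recovers $d$ from $f(d)$, so $f$ is injective. ∎

**Proposition 7.** *If $M\to_\beta N$ and $\mu(M)<\infty$, then $\mu(N)<\mu(M)$.*

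*Proof.* By Lemma 5 we may assume that $M=C[(\lambda x.P)Q]$ and $N=C[P[Q/x]]$. Lemmas 6 and 4 give a lift $f_C:\mathcal D(N)\to\mathcal D(M)$, so $\mu(N)\le\mu(M)<\infty$.

Choose $\ell\in\mathcal D(M)$ in which every list has length one and which, at each sum above the hole of $C$, selects the summand containing the hole. Then $\ell^\circ\in L$, so $\ell$ contributes to $\mu(M)$. Also, $\ell$ contains exactly one copy of the hole.

If $\ell=f_C(d)$ for some $d$ contributing to $\mu(N)$, then $f$ was applied exactly once. Hence $\ell^\circ\to d^\circ$, and the summand $|d^\circ|$ is sent to the strictly larger summand $|\ell^\circ|$. Otherwise, $|\ell^\circ|$ is a positive summand of $\mu(M)$ to which no summand of $\mu(N)$ is sent. In both cases $\mu(N)<\mu(M)$. ∎

**Proof of (d)⇒(a).** If $M$ passes $L$, then $\mu(M)$ is finite. By Proposition 7, every β-reduction from $M$ has at most $\mu(M)$ steps. ∎

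This completes the proof of Theorem 2, and hence of Theorem 1.

## 5. Normal forms of Taylor expansions

The application given in [7] follows at once. Let $M^*_s$ be the coefficient of $s$ in the Taylor expansion of $M$, and let $\mathrm{NF}(s)$ be the normal form of $s$ as a finite formal sum.

**Corollary 8.** *If $M$ is strongly normalizing, every coefficient of $\sum_{s\in\mathcal T(M)}M^*_s\,\mathrm{NF}(s)$ is a finite sum.*

*Proof.* Only the terms $s\in\mathcal T(M)\cap{\uparrow}\{t\}$ contribute to the coefficient of $t$. The test $\{t\}$ is dispersed, so Theorem 2(c) applies. ∎

## References

1. A. Bernadet and S. Lengrand. Non-idempotent intersection types and strong normalisation. *Logical Methods in Computer Science* 9(4), 2013. arXiv:1310.1622.
2. D. de Carvalho. Execution time of λ-terms via denotational semantics and intersection types. *Mathematical Structures in Computer Science* 28(7), 2018.
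3. T. Ehrhard. A finiteness structure on resource terms. *LICS 2010*. arXiv:1001.3219.
4. T. Ehrhard and L. Regnier. Uniformity and the Taylor expansion of ordinary lambda-terms. *Theoretical Computer Science* 403, 2008.
5. F. Olimpieri. Normalization, Taylor expansion and rigid approximation of λ-terms. arXiv:2001.01619, 2020.
6. F. Olimpieri and L. Vaux Auclair. On the Taylor expansion of λ-terms and the groupoid structure of their rigid approximants. *Logical Methods in Computer Science* 18(1), 2022.
7. M. Pagani, C. Tasson and L. Vaux. Strong normalizability as a finiteness structure via the Taylor expansion of λ-terms. *FoSSaCS 2016*. arXiv:1603.07218.
8. F. van Raamsdonk, P. Severi, M. H. Sørensen and H. Xi. Perpetual reductions in λ-calculus. *Information and Computation* 149(2), 1999.
9. T. Tsukada, K. Asada and C.-H. L. Ong. Generalised species of rigid resource terms. *LICS 2017*.
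10. L. Vaux. Normalizing the Taylor expansion of non-deterministic λ-terms, via parallel reduction of resource vectors. *Logical Methods in Computer Science* 15(3:9), 2019. arXiv:1706.04700.
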